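# Resonance spacings in a rectangular cavity with an antenna: a limit law and the absence of repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Exner–Šeba model of a flat resonator with a point-coupled antenna. For long rectangles we prove that the resonance spacing distribution converges, and we identify the limit. For random rectangles with comparable sides we prove that every limit distribution gives weight at least $cs$ to spacings below $s$, so the resonances do not repel. Neither result assumes anything about the statistics of the unperturbed levels.

&nbsp;

This letter has two purposes. The first is to obtain the resonance spacing distribution of a rectangular cavity with an antenna by a proof rather than a computation; we achieve this for long cavities. The second is to decide whether the resonances repel in the ensemble of rectangles that was compared with experiment. We show that they do not.

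Spacings measured in rectangular microwave resonators are depleted near zero relative to the Poisson law. Haake *et al.* [1] traced this to the antenna, which acts like the point scatterer of Šeba's billiard [2]. Exner and Šeba [3] treated the antenna as a scattering channel. They found the resonances numerically for rectangles with sides between 20 and 50 cm and a random contact point, and reproduced the measured histogram.

Most of the later theory concerns the closed billiard. Its correlations and spacing distribution were computed in [4], where level repulsion was found, under the assumption that the unperturbed levels are Poissonian. This assumption is the Berry–Tabor conjecture [5], which for generic rectangles has been proved at the level of pair correlations [6]. A fixed scatterer leaves the spacings unchanged at high energy [7], so we shall fix the frequency and enlarge the cavity. Lutsko [8] recently proved a limit law, with strong repulsion, for a closed point scatterer on the cubic three-torus. Open systems with Poissonian internal levels were studied as matrix models in [9], and random-matrix models show that coupling to a continuum can lift repulsion [10]. We know of no proof of a spacing law, or of the absence of repulsion, for the resonances of a rectangular cavity.

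Several ideas below are borrowed. Our treatment of the local Green function follows Aizenman and Warzel [11]. The spectrum of a rectangle was viewed as a superposition of many one-dimensional spectra in [12], and a related link between star graphs and Šeba billiards appears in [13]. Averaging pair counts over the shape goes back to Sarnak [6].

Let us recall the model. The cavity is $M=[0,c_1]\times[0,c_2]$ with Dirichlet walls. An antenna of radius $a$ is attached at $\vec x_0=(uc_1,vc_2)$, at a distance $d$ from the boundary. The levels, and the values of $|M|$ times the squared eigenfunctions at $\vec x_0$, are

$$
\lambda_{mn}=\frac{m^2\pi^2}{c_1^2}+\frac{n^2\pi^2}{c_2^2},\qquad w_{mn}=4\sin^2(m\pi u)\sin^2(n\pi v). \tag{1}
$$

Let $\xi(E)$ be the limit, as $\vec x\to\vec x_0$, of the Dirichlet Green function at energy $E=k^2$ plus $(2\pi)^{-1}\ln|\vec x-\vec x_0|$. It is a meromorphic Herglotz function, with pole terms $|M|^{-1}w_{mn}/(\lambda_{mn}-E)$. The resonances are the poles of the reflection amplitude of [3],

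$$
r=-\frac{\pi Z(1-2ika)-1}{\pi Z(1+2ika)-1},\qquad Z=\xi(k^2)-\frac{\ln a}{2\pi}. \tag{2}
$$

(The resonance equation printed in [3] has $1+ika$ in place of $1+2ika$. We follow (2); the proofs apply to both.)

We choose units in which the working wavenumber is one. Thus $a$ stands for $ka$, and it may be any fixed positive number. It is convenient to work with the complex conjugates of the poles, which we also call resonances. With $\gamma$ Euler's constant, they solve

$$
F(E)=\zeta(E),\qquad F=4\pi\xi+2\gamma-2\ln2,\qquad \zeta(E)=2\gamma+2\ln\frac a2+\frac{4}{1-2ia\sqrt E}. \tag{3}
$$

Put $\zeta=\zeta(1)$. Then

$$
\operatorname{Im}\zeta=\frac{8a}{1+4a^2}\in(0,2], \tag{4}
$$

and we shall use only that $\operatorname{Im}\zeta>0$ and $\zeta\ne i\pi$. Fix a small closed disc $\mathcal D$ centred at $E=1$ on which $\operatorname{Im}\zeta(E)>0$ and $\zeta(E)\neq i\pi-\ln E$. All solutions of (3) in $\mathcal D$ have $\operatorname{Im}E>0$.

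We consider sequences of cavities and energy windows $J=[1,1+\delta]$ such that

$$
\delta\to0,\qquad \delta d\to\infty. \tag{5}
$$

Let $\rho=|M|/4\pi$ be the mean level density. List, with multiplicity, the resonances $E_j\in\mathcal D$ whose real parts lie in $J$. Let $s_j$ be the differences of consecutive real parts multiplied by $\rho$. The spacing distribution of the cavity is

$$
P_M(I)=(\rho\delta)^{-1}\#\{j:s_j\in I\}.
$$

For a stationary random sequence $t_j$ of unit intensity, the spacing distribution is $P(I)=\mathbb E\,\#\{j:t_j\in[0,1),\ t_{j+1}-t_j\in I\}$. Repulsion means $P([0,s])=o(s)$ as $s\to0$.

To describe the limit, take a Poisson process $\{x_j\}$ of unit intensity. Give its points weights $w_j=4\sin^2\varphi_j\sin^2\psi_j$ with independent uniform angles, and set

$$
G(z)=\lim_{R\to\infty}\sum_{|x_j|<R}\frac{w_j}{x_j-z}. \tag{6}
$$

Let $P_\zeta$ be the spacing distribution of the real parts of the solutions of $G(z)=\zeta$. Our results are the following.

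**(A)** *For any sequence satisfying (5), the number of resonances $E_j$ differs by $o(\rho\delta)$ from the number of poles of $\xi$ in $J$, and*

$$
\sum_j\operatorname{Im}E_j=\frac{\delta}{2\pi}\ln\left|\frac{\zeta+i\pi}{\zeta-i\pi}\right|+o(\delta). \tag{7}
$$

**(B)** *Let $u,v\in(0,1)$ be fixed irrational numbers. Assume (5) and $\ln c_1/\ln c_2\to\infty$. Then $P_M$ converges weakly to the probability distribution $P_\zeta$. Moreover, for $E_0$ uniform in $J$, the points $\rho(E_j-E_0)$ converge in law to the solutions of $G(z)=\zeta$.*

**(C)** *Let $(c_1,c_2)=L(b_1,b_2)$, with $(b_1,b_2)$ uniform in a fixed compact rectangle $B\subset(0,\infty)^2$. Place the antenna uniformly among the points at distance at least $d_L$ from the walls, where $d_L/L\to0$, $\delta\to0$ and $\delta d_L\to\infty$. Then every sequence $L\to\infty$ has a subsequence along which the ensemble average of $P_M$ converges weakly to a probability distribution $P$. For each such $P$, and also for $P=P_\zeta$, there is $c>0$ such that*

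$$
P([0,s])\ge cs,\qquad 0<s\le1. \tag{8}
$$

Formula (7) is the Moldauer–Simonius relation [14], proved here for an individual cavity. Statement (B) also concerns individual cavities, while (C) concerns a continuous version of the ensemble of [3]. Below, $C$ and $c$ denote positive constants.

We begin with (A). The method of images expresses $F$ as its free value $i\pi-\ln E$ plus a sum of terms $\pm i\pi H_0^{(1)}(kR)$, where $R$ runs over the distances from $\vec x_0$ to its images. The point $\vec x_0$ and its images are mutually at least $2d$ apart, and $|H_0^{(1)}(kR)|\le CR^{-1/2}e^{-R\operatorname{Im}k}$. Hence

$$
F(E)=i\pi-\ln E+O(d^{-1/2}),\qquad E\in\mathcal D,\quad \operatorname{Im}E\ge1/d. \tag{9}
$$

For large $d$, all resonances in $\mathcal D$ therefore have $\operatorname{Im}E<1/d$. Put $U(E)=\ln|F(E)-\zeta(E)|$. We claim that

$$
d\int_{|x-E_1|<1/d}|U(x+iy)|\,dx\le C,\qquad E_1\in[1-\delta,1+2\delta],\quad 0<|y|\le2\delta. \tag{10}
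$$

For $|y|\ge1/d$ this follows from (9) and its complex conjugate. For $0<y<1/d$ write $U=\ln K+V_2-V_1$, where

$$
V_1=\ln\frac{K|F+i|}{|F-\zeta(E)|},\qquad V_2=\ln|F+i|.
$$

If the constant $K$ is large, both functions are nonnegative and superharmonic in the upper half of $\mathcal D$. Consider the square of side $4/d$ whose bottom side is centred at $E_1+iy$. At its centre $V_1$ and $V_2$ are bounded, by (9). Harmonic measure seen from the centre has density at least $cd$ on the middle half of the bottom side, which gives (10). For $y<0$, replace $i$ by $-i$.

For a smooth compactly supported function $\chi$, the Poincaré–Lelong formula reads

$$
\sum_{\rm resonances}\chi-\sum_{\rm poles}\chi=\frac1{2\pi}\int U\,\Delta\chi\;dx\,dy. \tag{11}
$$

Take $\chi=\chi_1((x-1)/\delta)\,\chi_2(y/\delta)$. Here $\chi_1$ is supported in $(-1,2)$, and $\chi_2$ is supported in $(-2,2)$ and equals one on $[-1,1]$. By (10), the right side of (11) is $O(1)$.

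Now use $y\chi$ in place of $\chi$. The poles drop out, and $\Delta(y\chi)=O(1/\delta)$. By (5), (9) and (10), we may replace $U$ by the constants $\ln|\pm i\pi-\zeta|$ in the half-planes $\pm y>0$, with an error $o(\delta)$. Integration by parts then gives the main term of (7) multiplied by $\int\chi_1$.

For bounded $E$, the number of levels below $E$ is $\rho E+O(c_1+c_2)$, and $c_1+c_2=o(\rho\delta)$. We may therefore let $\chi_1$ approximate the indicator of $[0,1]$ from above and below. This proves (A).

Next we pass to the scale of the level spacing. Choose $E_0$ uniformly in $J$; in case (C), expectations also include the ensemble average. The modes form a point process $X$ with points

$$
(x,\nu,\varphi,\psi)=\bigl(\rho(\lambda_{mn}-E_0),\ n\pi/c_2,\ m\pi u,\ n\pi v\bigr),
$$

where the angles are taken modulo $\pi$. The mean number of points with $x\in[0,Y]$ tends to $Y$. The Herglotz function $\tilde F(z)=F(E_0+z/\rho)$ has the pole terms $w_j/(x_j-z)$.

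Let $\Phi$ be bounded and holomorphic on the closed upper half-plane, and let $\operatorname{Im}z>0$. In the integral of $\Phi\circ F$ over $J+z/\rho$, move the segment to height $1/d$. The vertical sides contribute $O(1/d)=o(\delta)$, so (9) gives

$$
\mathbb E\,\Phi(\tilde F(z))\longrightarrow\Phi(i\pi). \tag{12}
$$

For $\Phi(F)=F/(F+iT)$ we have $\operatorname{Re}\Phi\ge0$, and $\operatorname{Re}\Phi\ge1/4$ when $|F|\ge T$. Hence

$$
\limsup\operatorname{Prob}(|\tilde F(z)|\ge T)\le4\pi/T.
$$

The pairs $(X,\tilde F)$ are thus tight. Pass to a subsequential limit, denoted $(X,G)$. It is stationary because $\rho\delta\to\infty$. Let $N(Y)$ and $W(Y)$ be the number and the total weight of its points with $x_j\in[0,Y]$. In cases (B) and (C) we shall verify the following property.

**(H)** *The limit $X$ has unit intensity, $\mathbb E N(1)^2<\infty$, and $\mathbb E(W(Y)-Y)^2\le CY$. Almost surely the $x_j$ are distinct, the $\nu_j$ are distinct and lie in $(0,1)$, and all $w_j>0$.*

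Let us first draw its consequences. The spectral measure of $G$ has the masses $w_j$ at the points $x_j$. There is no linear term in its Herglotz representation, because the tail bound for $G(iY)$ is uniform in $Y$. Consequently

$$
\operatorname{Im}G(iY)=\sum_j\frac{w_jY}{x_j^2+Y^2}.
$$

Write the kernel as a superposition of indicators of symmetric intervals. The variance bound in (H) then shows that $\operatorname{Im}G(iY)\to\pi$ in mean square as $Y\to\infty$. By (12), $\mathbb E e^{i\theta G(iY)}=e^{-\pi\theta}$ for every $\theta>0$, so $\operatorname{Re}G(iY)\to0$ in probability. Thus $G$ is determined by $X$:

$$
G(z)=i\pi+\lim_{Y\to\infty}\sum_jw_j\left(\frac1{x_j-z}-\frac1{x_j-iY}\right), \tag{13}
$$

with the limit taken in probability. For the Poisson process this agrees with (6), since the value of (6) at $iY$ has mean $i\pi$ and variance $9\pi/4Y$.

The resonances converge as well. By Skorokhod's theorem we may assume that $(X,\tilde F)$ converges almost surely. Choose $R$ different from all $|x_j|$ and subtract from $\tilde F$ the pole terms with $|x_j|<R$. What remains is a Herglotz function without spectrum in $(-R,R)$. It therefore converges locally uniformly in the whole strip $|\operatorname{Re}z|<R$, including the real axis. Multiply $\tilde F(z)-\zeta(E_0+z/\rho)$ by $\prod_{|x_j|<R}(x_j-z)$ and apply Hurwitz's theorem. As the limiting poles are distinct and have positive weights, the rescaled resonances converge on compact sets to the solutions of $G=\zeta$.

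Broad resonances do not spoil the convergence of the real parts. By the proof of (7), the mean number of rescaled resonances with $|\operatorname{Re}z|\le R$ and $\operatorname{Im}z>Y$ is at most $CR/Y$. By Fatou's lemma the same holds in the limit. Hence the real parts converge in law to a stationary sequence $t_j$.

This sequence has unit intensity. Indeed, (10) and Fatou's lemma give $\mathbb E\,|\ln|G(iy)-\zeta||\le C$ for all $y\ne0$. Apply (11) to $G-\zeta$ with the test function $\chi_1(x)\chi_2(y/Y)$ and take expectations. The term containing $\chi_1''$ vanishes by stationarity, and the other term is $O(1/Y)$. Letting $Y\to\infty$ shows that zeros and poles have the same intensity.

Let $P$ be the spacing distribution of the $t_j$. Take $f\in C_c(0,\infty)$ and $\chi\in C_c(\mathbb R)$ with $\int\chi=1$. The expression $\sum_j\chi(t_j)f(t_{j+1}-t_j)$ is a bounded continuous function of the configuration. Before the limit, its mean is $\mathbb E\int f\,dP_M+o(1)$. Thus $\mathbb EP_M\to P$ vaguely on $(0,\infty)$.

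The total mass of $\mathbb EP_M$ is at most $1+o(1)$ by (A), and at least $1-o(1)$ because the limit has unit intensity. No mass escapes to infinity, since $\sum s_j\le\rho\delta$. We conclude that *under (H), $\mathbb EP_M$ converges weakly to $P$ along the chosen subsequence.*

Consider now the long rectangles of (B). It suffices to show that $X$ converges to a Poisson process with independent uniform angles. We refer to $n$ as a channel and put

$$
\nu_n=\frac{n\pi}{c_2},\qquad \vartheta_n=\frac{c_1}{\pi}\sqrt{E_0-\nu_n^2},\qquad \ell_n=\frac{c_2}{2}\sqrt{1-\nu_n^2}.
$$

For $\nu_n\le1-\varepsilon$ and bounded $x$,

$$
x=\rho\,\frac{\pi^2}{c_1^2}(m^2-\vartheta_n^2)=\ell_n(m-\vartheta_n)(1+o(1)).
$$

Since $\ell_n\to\infty$, a channel contributes at most one point to a bounded interval. For that point $m-\vartheta_n=o(1)$, so $\varphi=\pi u\vartheta_n+o(1)$. We may therefore replace the points of $X$ by $(\ell_n(m-\vartheta_n),\nu_n,\pi u\vartheta_n,\pi nv)$.

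Take a test function $g(x)\chi(\nu)e^{2i(\alpha\varphi+\beta\psi)}$ with $g\in C_c^\infty(\mathbb R)$, $\chi\in C_c[0,1)$ and $\alpha,\beta\in\mathbb Z$. By Poisson summation in $m$, channel $n$ contributes

$$
\chi(\nu_n)e^{2\pi i\beta nv}\sum_{h\in\mathbb Z}g_{n,h}\,e^{2\pi i(h+u\alpha)\vartheta_n},\qquad g_{n,0}=\frac1{\ell_n}\int g,\qquad \sum_h|g_{n,h}|\le C. \tag{14}
$$

The $r$-th factorial moment, tested on $r$ such functions, is a sum over $O(c_2^r)$ tuples of distinct channels of the mean of a product of expressions (14). Put $\omega_i=h_i+u\alpha_i$. The $\alpha_i$ are fixed and $u$ is irrational, so either all $h_i$ and $\alpha_i$ vanish or $\|\omega\|\ge c$. In the second case we claim that, for every $K$ and uniformly in the $h_i$ and the channels,

$$
\frac1\delta\int_Je^{i\Theta(E)}\,dE=O(c_2^{-K}),\qquad \Theta(E)=2c_1\sum_{i=1}^r\omega_i\sqrt{E-\nu_{n_i}^2}. \tag{15}
$$

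The numbers $p_i=(E-\nu_{n_i}^2)^{1/2}$ are bounded above and away from zero. The derivative $\Theta^{(l)}$ is a nonzero constant times $c_1\sum_i\omega_ip_i^{-1}(p_i^{-2})^{l-1}$, and the nodes $p_i^{-2}$ differ by at least $c_2^{-2}$. Inverting the Vandermonde matrix, we get at every $E\in J$

$$
\max_{1\le l\le r}|\Theta^{(l)}(E)|\ge\Lambda:=c\,c_1c_2^{-2r}\|\omega\|.
$$

On the other hand, the derivatives of orders $1,\dots,r+1$ are at most $Cc_1\|\omega\|$. So $J$ can be cut into $O(1+\delta c_2^{2r})$ intervals of length $O(c_2^{-2r})$, on each of which one fixed derivative has modulus at least $\Lambda/2$.

If its order is $l\ge2$, van der Corput's lemma [15] bounds the integral over that interval by $C\Lambda^{-1/l}$. If $l=1$, one integration by parts gives $C/\Lambda$. Since $\delta c_2\to\infty$, the left side of (15) is $O(c_2^{2r}\Lambda^{-1/r})$. This proves (15), because $c_1$ eventually exceeds every power of $c_2$.

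Only the terms with all $h_i=\alpha_i=0$ survive. In them, allowing repeated channels changes the sum by $O(1/c_2)$. As $v$ is irrational,

$$
\sum_n\frac{\chi(\nu_n)}{\ell_n}e^{2\pi i\beta nv}\longrightarrow
\begin{cases}\dfrac2\pi\displaystyle\int_0^1\frac{\chi(\nu)\,d\nu}{\sqrt{1-\nu^2}},&\beta=0,\\[2mm]0,&\beta\ne0.\end{cases}
$$

Hence all factorial moment measures converge, on $\nu<1$, to those of the Poisson process with intensity

$$
dx\;\frac{2\,d\nu}{\pi\sqrt{1-\nu^2}}\;\frac{d\varphi\,d\psi}{\pi^2}. \tag{16}
$$

The method of moments gives convergence in law there. Since (16) already has unit intensity in $x$, no points are left at $\nu=1$. The Poisson process satisfies (H), and every subsequence has this same limit. This proves (B).

The correlations of the limiting resonances reduce to finite-dimensional integrals, as those of the real levels do in [4]. Campbell's formula gives the joint law of the values of (6) at points $z_l$ of the upper half-plane:

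$$
\mathbb E\exp\Bigl(i\operatorname{Re}\sum_l\bar q_lG(z_l)\Bigr)=\exp\left\{\mathrm{p.v.}\!\int\Bigl\langle\exp\Bigl(iw\operatorname{Re}\sum_l\frac{\bar q_l}{x-z_l}\Bigr)-1\Bigr\rangle dx\right\}, \tag{17}
$$

where the brackets denote the average over $w$. For smooth $f_l$ compactly supported in the upper half-plane, (11) then yields

$$
\mathbb E\prod_{l=1}^r\ \sum_{G(z)=\zeta}f_l(z)=\frac1{(2\pi)^r}\int\mathbb E\Bigl[\prod_l\ln|G(z_l)-\zeta|\Bigr]\prod_l\Delta f_l(z_l)\,d^2z_l. \tag{18}
$$

The case $r=1$ gives the distribution of widths.

To justify the exchange of integrals, note that for large $|q|$ we have $|\operatorname{Re}(\bar q/(x-z))|\ge1$ on an $x$-set of length at least $c|q|^{1/2}$. As $w$ has a density, (17) for a single point is $O(e^{-c|q|^{1/2}})$. So $G(z)$ has a bounded density, locally uniformly in $z$. Together with the tail bound following (12), this bounds all moments of $\ln|G(z)-\zeta|$.

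We turn to the ensemble (C) and first verify (H). In computing the limit of $X$ we may take $(u,v)$ uniform in the unit square, since this changes its law by $o(1)$ in total variation. Modes with $m<\varepsilon L$ or $n<\varepsilon L$ make up a fraction $O(\varepsilon)+o(1)$ of those in $J$. It is therefore enough to count modes with $p=(m,n)/L$ in a fixed compact subset of the open quadrant. For real $p$ put

$$
\lambda(p)=\pi^2\left(\frac{p_1^2}{b_1^2}+\frac{p_2^2}{b_2^2}\right),\qquad x(p)=\rho(\lambda(p)-E_0),
$$

and let $\Pi_L(p,p')$ be the probability that both $x(p)$ and $x(p')$ lie in $[0,Y]$.

Suppose first that the angle between $p$ and $p'$ is at least $\eta$. The map $b\mapsto(\lambda(p),\lambda(p'))$ is then injective, with Jacobian bounded away from zero. Changing variables shows that $L^4\Pi_L$ is bounded. It converges locally uniformly to a continuous function, except on the null set of pairs for which the solution $b$ of $\lambda(p)=\lambda(p')=1$ lies on $\partial B$. The lattice sum of $\Pi_L$ over these pairs therefore has the same limit as $L^4\iint\Pi_L\,dp\,dp'$ over them. This integral is at most $Y^2$, because for each $b$ and $E_0$ the region $x(p)\in[0,Y]$ has area exactly $Y/L^2$.

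Now take two distinct modes at an angle below $\eta$. If both lie in the interval, then $|m-m'|\le C\eta L$ and

$$
\left|(m^2-m'^2)\,b_2^2/b_1^2+n^2-n'^2\right|\le C.
$$

For large $L$ this forces $m\ne m'$, $n\ne n'$ and $|n-n'|\le C|m-m'|$. It also confines $b_2/b_1$ to an interval of length $C/(L|m-m'|)$. Given this ratio, the condition $x(p)\in[0,Y]$ confines $b_1$ to an interval of length $C/L^2$. Thus $\Pi_L\le C/(L^3|m-m'|)$, and the sum over all such pairs is $O(\eta)$.

It follows that the limit satisfies $\mathbb E\,N(Y)(N(Y)-1)\le Y^2$, and that its $\nu_j$ are distinct and lie in $(0,1)$. The second-moment bounds give uniform integrability, so the intensity is one. Applied to short intervals, they show that the $x_j$ are distinct.

The angles of each mode are uniform, so $w_j>0$. On averaging over $u$ and $v$, a weight has mean $1$ and mean square $9/4$. The product of two weights has mean $1$ when $m\ne m'$ and $n\ne n'$, which holds for all the pairs counted above. Hence $\mathbb EW(Y)=Y$ and $\mathbb EW(Y)^2\le Y^2+9Y/4$. This proves (H), and with it the convergence statement in (C).

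The limit has a symmetry which will replace the missing information about higher correlations. Put $\mu_j=(1-\nu_j^2)^{1/2}$ and $\sigma_j=\nu_j^2-\mu_j^2$. For $t\in\mathbb R$ and $\tau=(\tau',\tau'')\in\mathbb R^2$, define

$$
T_{t,\tau}:\qquad x_j\mapsto x_j+t\sigma_j,\qquad \varphi_j\mapsto\varphi_j+\tau'\mu_j,\qquad \psi_j\mapsto\psi_j+\tau''\nu_j. \tag{19}
$$

Up to errors $o(1)$, this is the effect on $X$ of the substitutions

$$
c_1\mapsto c_1e^{t/2\rho},\qquad c_2\mapsto c_2e^{-t/2\rho},\qquad u\mapsto u+\tau'/c_1,\qquad v\mapsto v+\tau''/c_2.
$$

They preserve $\rho$ and change the ensemble by $o(1)$ in total variation. So the law of the limit $X$ is invariant under (19). The same is true of the Poisson process (16), because (19) preserves its intensity.

It remains to prove (8), and we do so using only (H) and this invariance. Under (19) the levels move along straight lines, and these lines cross. We shall show that every crossing produces two resonances with the same real part, after a suitable displacement of the antenna if necessary.

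We first need a version of (13) that is continuous in $(t,\tau)$. For a bounded function $f$ of the marks $(\nu,\varphi,\psi)$, put

$$
I_Y(f)=\sum_jf_j\left(\frac1{x_j-i}-\frac1{x_j-iY}\right)=\int k_Y(x)Z_f(x)\,dx,
$$

where

$$
k_Y(x)=\frac1{x-i/2}-\frac1{x-i(Y-1/2)},\qquad Z_f(x)=\frac1{2\pi}\sum_j\frac{f_j}{(x_j-x)^2+1/4}.
$$

The process $Z_f$ is stationary and mean-square continuous, and $\mathbb E|Z_f|^2\le C\sup|f|^2$ by (H). The Fourier transform of $k_Y$ is bounded by $2\pi$ and converges pointwise as $Y\to\infty$. By the spectral theorem, $I_Y(f)$ converges in mean square, with norms at most $C\sup|f|$.

Apply this to the transformed weights $w_j(\tau)$ and their $\tau$-derivatives up to second order, which are uniformly bounded. Dominated convergence and the Sobolev embedding $H^2\subset C^0$ in two dimensions show that $I_Y(w(\tau))$ has a limit $I(\tau)$ which is almost surely continuous in $\tau$. Define

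$$
G_{t,\tau}(z)=i\pi+I(\tau)+\sum_jw_j(\tau)\left(\frac1{x_j+t\sigma_j-z}-\frac1{x_j-i}\right). \tag{20}
$$

For fixed $(t,\tau)$ this is almost surely the function (13) built from $T_{t,\tau}X$. Indeed, the shear alters the terms at $iY$ by $O\bigl(\sum_j(x_j^2+Y^2)^{-1}\bigr)$, which tends to zero in mean. Hence $G_{t,\tau}$ has the law of $G$. By continuity, it is almost surely real on the real axis for all real $(t,\tau)$ at once.

Let $\mathcal A_{K,s}$ be the set of functions for which the equation $G=\zeta$ has two solutions whose real parts lie in $[-K,K]$ and differ by at most $s$. We claim that almost surely, for all sufficiently large $K$,

$$
\liminf_{s\to0}\ \frac1s\,\operatorname{meas}\bigl\{(t,\tau)\in[-K,K]^3:\ G_{t,\tau}\in\mathcal A_{K,s}\bigr\}>0. \tag{21}
$$

By (H), the lines $x=x_j+t\sigma_j$ have distinct slopes in $(-1,1)$, and there are at least two of them. Choose a crossing point and make it the origin of the $(t,x)$ plane. Only finitely many lines meet a neighbourhood of it. Number those passing through it by $1,\dots,r$. Then

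$$
G_{t,\tau}(z)=\sum_{j=1}^r\frac{w_j(\tau)}{\sigma_jt-z}+H_\tau(t,z),
$$

where $H_\tau$ is holomorphic in $(t,z)$ near the origin, continuous in $\tau$, and real for real arguments.

Suppose that $r\ge3$. Take $\tau$ so near zero that $w_1(\tau),\dots,w_r(\tau)$ are positive. As $t\to0$,

$$
t\,\bigl(G_{t,\tau}(ty)-\zeta\bigr)\longrightarrow\sum_{j=1}^r\frac{w_j(\tau)}{\sigma_j-y}.
$$

The limit has a zero between any two consecutive slopes, hence at least two zeros in $(-1,1)$. By Hurwitz's theorem, for small $t\neq0$ there are two resonances with $|z|\le|t|$. Their real parts differ by at most $s$ when $|t|\le s/2$. Fatou's lemma in $\tau$ gives (21).

Suppose now that $r=2$, and label the lines so that $\mu_1>\mu_2$. The zeros of $\sin(\varphi_1+\tau'\mu_1)$ are more closely spaced than those of $\sin(\varphi_2+\tau'\mu_2)$. We can therefore choose $\tau'_*$ at which the first sine vanishes and the second does not. Choose also $\tau''_*$ with $\sin(\psi_2+\tau''_*\nu_2)=0$. Near $\tau_*=(\tau'_*,\tau''_*)$,

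$$
w_1(\tau)\le C(\tau'-\tau'_*)^2,\qquad w_2(\tau)\asymp(\tau''-\tau''_*)^2.
$$

Arbitrarily close to $\tau_*$ there are thus open sets of $\tau$ on which both weights are positive and $\theta=w_1/w_2$ is as small as we please.

Put $\kappa_\tau=1/(\zeta-H_\tau)$ and $\kappa_*=\kappa_{\tau_*}(0,0)$. Since $H_{\tau_*}(0,0)$ is real and $\operatorname{Im}\zeta>0$, the number $\kappa_*$ is not real. In the variables $z=w_2Z$ and $t=w_2T$, with $T\ne0$, the resonance equation is equivalent to

$$
(\sigma_1T-Z)(\sigma_2T-Z)=\kappa_\tau(w_2T,w_2Z)\,\bigl[\theta(\sigma_2T-Z)+\sigma_1T-Z\bigr]. \tag{22}
$$

As $\tau\to\tau_*$ and $\theta\to0$, this converges locally uniformly to

$$
(\sigma_1T-Z)(\sigma_2T-Z-\kappa_*)=0.
$$

The two roots, $Z=\sigma_1T$ and $Z=\sigma_2T-\kappa_*$, are distinct for every real $T$, because their imaginary parts differ. Their real parts cross transversally at $T=\operatorname{Re}\kappa_*/(\sigma_2-\sigma_1)$.

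Consequently, for $\tau$ in a nonempty open set, (22) has two simple roots, analytic in $T$, whose real parts cross. The difference of the real parts is a $C^1$ function of $t$ with a zero. For small $s$, it has modulus at most $s$ on a $t$-set of measure at least $c(\tau)s$. Fatou's lemma again gives (21).

Finally, fix $K$ so that (21) holds with positive probability. Every $G_{t,\tau}$ has the law of $G$, so Fubini's theorem and Fatou's lemma give

$$
\liminf_{s\to0}\ s^{-1}\operatorname{Prob}(G\in\mathcal A_{K,s})>0.
$$

When $G\in\mathcal A_{K,s}$, some spacing of length at most $s$ begins in $[-K,K]$. The mean number of such spacings is $2K\,P([0,s])$. This proves (8) for small $s$. Monotonicity extends it to all $s\le1$ with a smaller constant, which completes the proof of (C).

Let us say what remains open. For comparable sides we have not proved that the limit $P$ is unique. It is unique, and equal to $P_\zeta$, if the Berry–Tabor conjecture holds in the form that the pairs $(x_j,\nu_j)$ become Poissonian with the intensity given by (16). In that case the $\mu_j$ are almost surely rationally independent, and so are the $\nu_j$. Invariance under (19) and Kronecker's theorem then force the angles to be independent and uniform. We also have no matching upper bound in (8) and no estimate of $c$. The constant may be small, so (8) is compatible with the dip seen in the measured histograms.

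To sum up, the spacing distribution of the Exner–Šeba model has a parameter-free limit in long rectangles, fixed by the single number $\zeta$ and valid for every value of $ka$ in the model. In the ensemble used for comparison with experiment, the antenna does not make the resonances repel: resonances of different widths can pass each other, and no limiting spacing distribution vanishes faster than linearly on $[0,s]$.
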